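\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thmi}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\sfa}{\mathsf a}
\newcommand{\bhm}{M_\bullet}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Sharp regularity for quasilinear waves on Kerr-de Sitter]{Quasilinear wave equations on Kerr-de Sitter spaces at the sharp regularity threshold}
\author{Claude}
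\date{Autonomous unpublished manuscript}
\subjclass{35L72, 35L05, 35B44}
\keywords{Quasilinear waves, Kerr-de Sitter space, low regularity, normally hyperbolic trapping}

\begin{abstract}
We prove global existence and exponential decay to constants for quasilinear wave equations on every subextremal Kerr-de Sitter space, for data which are small in $H^s\oplus H^{s-1}$ with $s>3$. If the metric does not depend on derivatives of the solution and the semilinear term is at most quadratic in them, $s>2$ suffices. Both thresholds are optimal: on each of these spacetimes, smooth data of arbitrarily small endpoint norm can blow up. Earlier global results required between $9$ and $24$ derivatives.
\end{abstract}

\maketitle

\section{Introduction}

We determine the Sobolev exponents for which small data give rise to global solutions of quasilinear wave equations on Kerr-de Sitter space. Hintz and Vasy \cite{HV16} proved global existence for slowly rotating black holes under a smallness condition on twelve derivatives, using a Nash-Moser iteration to overcome the loss of derivatives at the trapped set. We show that the trapping does not raise the threshold at all. In the full subextremal range, global existence holds down to the exponent of the sharp local theory of Smith and Tataru \cite{ST}, and it fails at that exponent.

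Let $\Lambda,\bhm>0$ and $a\in\R$ be subextremal, that is, let
\[
 \mu(r)=(r^2+a^2)(1-\Lambda r^2/3)-2\bhm r
\]
have four distinct real roots. The two largest, $r_-<r_+$, are the radii of the event and cosmological horizons. The Kerr-de Sitter metric $g_0$, of signature $(-,+,+,+)$, extends across both future horizons in coordinates $(t,r,\theta,\phi_*)$ in which $dt$ is timelike; see \cite[\S1.1]{PV} and \eqref{EqSymbol}. We fix any $\varpi\in\R$ and regard $(r,\theta,\phi_*-\varpi t)$ as polar coordinates of $y\in\R^3$. The Killing field $\pa_t$ is taken at fixed $y$. For small $\delta>0$, put
\[
 X=\{r_--\delta\le r\le r_++\delta\},\qquad \Omega=[0,\infty)_t\times X.
\]
The lateral boundaries of $\Omega$ are spacelike and carry no boundary conditions. We write $u[t]=(u(t),\pa_tu(t))$, and $\|\cdot\|_{s,X}$ for the norm of $H^s(X)\oplus H^{s-1}(X)$. Solutions, data and forcing terms are real-valued.

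The equations of \cite[Theorem~1]{HV16} are
\begin{equation}\label{EqIntro}
 \Box_{g(u,du)}u=f+q(u,du).
\end{equation}
Here $g$ is a smooth function of $y$ and of small $(u,du)$, with $g(0,0)=g_0$. The term $q$ is a polynomial in $(u,du)$ with coefficients smooth in $y$, each of whose monomials has degree at least two and contains a derivative of $u$.

\begin{thmi}\label{ThmSimple}
Let $g_0$ be any subextremal Kerr-de Sitter metric, and let $s>3$. There is $\eps>0$ such that for smooth data with $\|u[0]\|_{s,X}<\eps$, equation \eqref{EqIntro} with $f=0$ has a unique smooth solution on $\Omega$. It converges to a constant exponentially fast, uniformly on $X$. The same holds for vanishing data and $f\in e^{-\alpha t}H^\infty(\Omega)$, $\alpha>0$, if $e^{\alpha t}f$ is small in $L^2_tH^\sigma_y$ for some $\sigma>5/2$.

If $g=g(u)$ and $q$ has degree at most two in $du$, then $s>2$, respectively $\sigma>3/2$, suffices.
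\end{thmi}

Theorem~\ref{ThmGeneral} below gives quantitative bounds, includes Klein-Gordon equations, and shows decay of higher derivatives. The ranges of $s$ cannot be enlarged for any value of the black hole parameters:

\begin{thmi}\label{ThmSharp}
Let $g_0$ be any subextremal Kerr-de Sitter metric, and let $\eps,T>0$. There are smooth data with $\|u[0]\|_{3,X}<\eps$ for which
\begin{equation}\label{EqBlow}
 \Box_{g_0}u+\pa_t\bigl((\pa_tu)^2\bigr)=0
\end{equation}
has no smooth solution on $[0,T]\times X$. The same is true for $\Box_{g_0}u+\pa_t^2(u^2)=0$, with $\|u[0]\|_{2,X}<\eps$.
\end{thmi}

Both equations have the form \eqref{EqIntro} with $q=f=0$. Indeed, in four dimensions one can define $g$ by $|g|^{1/2}g^{-1}=|g_0|^{1/2}(g_0^{-1}+v\,\pa_t\otimes\pa_t)$ for small $v$, and we take $v=\pa_tu$, respectively $v=2u$.

Let us compare these statements with earlier work. In \cite{HV16}, which builds on the linear analysis of Vasy \cite{V13} and Dyatlov \cite{Dy11,Dy16}, one has $|a|\ll\bhm$ and the forcing is small in a weighted $H^{12}$ space ($H^{10}$ if $g=g(u)$). Mavrogiannis \cite{M21} gave a proof without Nash-Moser iteration for $a=0$ and $g=g(du)$, with data small in $H^9$. Petersen and Vasy \cite[Theorem~1.7]{PV} treated the full subextremal range, with forcing small in a weighted $H^{24}$ space, assuming mode stability. Hintz \cite{H26} has recently proved mode stability, and we use his result. For the stability of Kerr-de Sitter space under the Einstein equations, see \cite{HV18,Fang,HPV}. In the local theory, the exponents $3$ and $2$ are those of \cite{ST}. Lindblad \cite{L98} proved their sharpness for perturbations of the flat wave equation, and Theorem~\ref{ThmSharp} carries his construction over to a curved background.

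In \S\ref{SecOverview} we state the general theorem, explain its proof, and give the plan of the paper.

\section{Overview of the proof and the general result}\label{SecOverview}

Write $\pa=(\pa_t,\pa_y)$. We study
\begin{equation}\label{EqGeneral}
 G^{\mu\nu}(y,u,\pa u)\pa_\mu\pa_\nu u=F(y,u,\pa u)+f,
\end{equation}
where $G$ and $F$ are real and smooth for $y$ near $X$ and small $(u,\pa u)$. We assume:
\begin{enumerate}
\item $F(y,0,0)=0$, and the linearization at $u=0$ is $\Box_{g_0}-m^2$, where $0\le m^2\le\sqrt2\Lambda$;
\item if $m=0$, then $F(y,c,0)=0$ for all small $c\in\R$.
\end{enumerate}
Put $j=0$ if $G$ is independent of $\pa u$ and $F$ is a polynomial of degree at most two in $\pa u$. Otherwise put $j=1$. Let
\[
 s_*=2+j\ \text{ if }f=0,\qquad s_*=\tfrac52+j\ \text{ otherwise}.
\]

All that we need to know about linear waves on $g_0$ is the following qualitative fact. It follows from the resonance expansion \cite[Theorem~1.6]{PV} and mode stability, and it is our only reason for restricting $m$.

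\begin{thm}[{\cite[Theorem~1.4]{H26}}]\label{ThmInput}
There is $\alpha>0$ such that every smooth solution of $(\Box_{g_0}-m^2)u=0$ on $\Omega$ satisfies $u-c\in e^{-\alpha t}H^\infty(\Omega)$ for some constant $c$, with $c=0$ if $m>0$.
\end{thm}

Let $\alpha_{\rm lin}$ be the supremum of these $\alpha$. Let $\nu_0>0$ be the minimal normal expansion rate at the trapped set, defined in \eqref{EqNu}, and put $\alpha_0=\min(\alpha_{\rm lin},\nu_0/2)$.

We call $\pa_t$ \emph{admissible} if it is not orthogonal to any null-geodesic trapped in $r_-<r<r_+$. This holds for $\varpi=0$ when $|a|$ is small. For all subextremal parameters it holds with $\varpi=a/(r_1^2+a^2)$, where $r_1\in(r_-,r_+)$ is the critical point of $\mu$ \cite[Lemma~2.4]{PV}.

\begin{thmi}\label{ThmGeneral}
Let $s_*<s_0<s$, $0<\alpha<\alpha_0$ and $\eta>0$. There are $\eps,\beta,C>0$ with the following property. If $u[0]$ is smooth, $f\in e^{-\alpha t}H^\infty(\Omega)$, and
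\[
 D:=\|u[0]\|_{s,X}+\|e^{\alpha t}f\|_{L^2([0,\infty);H^{s-1}(X))}\le\eps,
\]
then \eqref{EqGeneral} has a unique smooth solution on $\Omega$. There is a constant $c$, with $|c|\le CD$ and with $c=0$ if $m>0$, such that
\begin{equation}\label{EqBounds}
 \|(u-c)[t]\|_{s_0,X}\le CDe^{-\beta t},\qquad \|u[t]\|_{s,X}\le CDe^{\eta t}.
\end{equation}
For each $k$, one has $u-c\in e^{-\alpha t}H^k(\Omega)$ if $\eps$ is small enough depending on $k$. If $\pa_t$ is admissible or $m>0$, a single $\eps$ works for all $k$.
\end{thmi}

Theorem~\ref{ThmSimple} is a special case. For $m=0$, the last assertion removes the dependence of the smallness condition on $k$ in \cite[Theorem~1]{HV16} and \cite[Theorem~1.7]{PV}. The extra half derivative for $f\ne0$ enters only through the local theory, and we do not claim that it is needed. We do not treat the vector bundles and asymptotically stationary coefficients which are also allowed in \cite{HV16}.

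The proof has three ingredients.
\begin{enumerate}
\item \emph{The top order norm grows slowly.} Frequencies stay bounded along future null-geodesics. Hence over a long time $T$, the $H^s$ norm of a small solution grows, up to lower order terms, by a factor independent of $T$. This only requires the metric perturbation to be small in $L^2_t$ with values in Lipschitz functions, which is what \cite{ST} provides.
\item \emph{The energy decays with an arbitrarily small loss of derivatives}, for the linearization at any small constant. To show this we commute with a quantized defining function of the unstable manifold of the trapped set. This device and the accompanying uncertainty estimate come from Dyatlov \cite{Dy16}; related commutators are used in \cite{HK,M21,M25}. We use them on bounded time intervals only, and then argue in the spirit of Keller and Liverani \cite{KL}.
\item \emph{Interpolation} between the two bounds makes the nonlinear terms decay faster than the energy. An iteration over time slabs with a slowly growing top order norm appears, at high regularity, in \cite{M21}; see also \cite{Fang}.
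\end{enumerate}

We now fix the setting for the proof. Let $\cO=\{r_--\delta_1<r<r_++\delta_1\}$ with $\delta_1$ slightly larger than $\delta$. A \emph{shell} is a set $\{r_--\delta'\le r\le r_++\delta'\}$ with $0<\delta'<\delta_1$. A \emph{cutoff} is a function $\chi\in C_c^\infty(\cO;[0,1])$ equal to $1$ near $X$. We write $\chi\prec\chi'$ if $\chi'=1$ near a shell containing $\supp\chi$.

Extend $g_0$ from $\R\times\cO$ to a stationary metric on $\R\times\R^3$ which is flat for large $|y|$ and has $dt$ timelike. Divide \eqref{EqGeneral} by $G^{00}$, and cut off the nonlinear terms outside $\cO$. This gives an equation on $\R\times\R^3$,
\begin{equation}\label{EqNormal}
 \pa_t^2u+\sfa^{i\nu}(y,u,\pa u)\pa_i\pa_\nu u=F_1(y,u,\pa u)+e(y,u,\pa u)f,
\end{equation}
where $1\le i\le3$ and $0\le\nu\le3$. Let $\cC=\R$ if $m=0$ and $\cC=\{0\}$ if $m>0$. For small $c\in\cC$ and $u=c+v$, it reads
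\begin{equation}\label{EqV}
 L_cv=N_c(v)+ef,\qquad N_c(v)=-\tilde\sfa^{i\nu}\pa_i\pa_\nu v+F_2.
\end{equation}
Here $L_c$ is the linearization at $c$, $\tilde\sfa=\sfa(y,c+v,\pa v)-\sfa(y,c,0)$, and $F_2$ vanishes quadratically in $(v,\pa v)$. The operator $L_c$ annihilates $\cC$.

We write $\|\cdot\|_\sigma$ for the norm of $H^\sigma(\R^3)$, or of $H^\sigma\oplus H^{\sigma-1}$ when applied to pairs. We let $|\cdot|_\sigma$ be the norm of
\[
 \cH^\sigma=\bigl(H^\sigma(X)\oplus H^{\sigma-1}(X)\bigr)/(\cC\oplus0).
\]
The solution operators of $L_c$ on $\R^3$ and on $\cH^\sigma$ are $\tilde S_c(t)$ and $S_c(t)$. We fix an extension operator $\mathsf E$ from $X$, bounded on all $H^\sigma$ with $\sigma\ge0$, whose values are supported in a shell.

In \S\ref{SecFlow} we describe the null-geodesic flow, and in \S\ref{SecLocal} we prove the estimates on bounded time intervals. Theorem~\ref{ThmGeneral} is proved in \S\ref{SecGlobal} and Theorem~\ref{ThmSharp} in \S\ref{SecBlow}.

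\section{The null-geodesic flow and its perturbations}\label{SecFlow}

Factor the characteristic polynomial of $L_c$ as $(\tau+h_c(y,\xi))(\tau+\tilde h_c(y,\xi))$ with $h_c>\tilde h_c$. Let $\Phi^c_t$ be the Hamilton flow of $h_c$, on $T^*\R^3\setminus o$ or on the cosphere bundle $S^*\R^3$, and put
\[
 \varrho^c_t=|\xi(t)|/|\xi(0)|.
\]
We omit $c$ when $c=0$. Thus $\Phi_t$ is the null-geodesic flow of $g_0$, parametrized by $t$. Our convention for Poisson brackets is $\{p,q\}=H_pq$.

\subsection{Radial sets and trapping}

Parts (1)--(3) of the next lemma are known \cite{V13,PV}. Part (4) yields $r$-normal hyperbolicity, which was studied for other parameter ranges in \cite{WZ,V13,Dy15}. We include a proof of the form we need.

\begin{lemma}\label{LemFlow}
The following hold over $\cO$.
\begin{enumerate}
\item Past directed causal curves do not leave any shell, and they enter the interior of any given shell within a uniformly bounded time.
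\item One has $\varrho_t\le C$ for $t\ge0$. On the invariant set $L\subset S^*\cO$ given by the conormals of the horizons, $H_h\log|\xi|<0$.
\item As $t\to-\infty$, each trajectory tends to $L$ or to the trapped set $\Gamma$, a compact invariant submanifold. Near $\Gamma$ there are smooth functions $\varphi_+$ and $\varphi_-$, homogeneous of degrees $1$ and $0$, with
\[
 \Gamma=\{\varphi_+=\varphi_-=0\},\quad H_h\varphi_\pm=\mp\ell\varphi_\pm,\quad\ell>0,\quad\{\varphi_+,\varphi_-\}>0.
\]
The points which tend to $\Gamma$ as $t\to-\infty$ form a closed smooth hypersurface $\Gamma_+\subset S^*\cO$, given near $\Gamma$ by $\varphi_+=0$.
\item For every $\eta>0$, $\|d\Phi_t|_{T\Gamma}\|\le C_\eta e^{\eta|t|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau_*,\xi_r,\xi_\theta,\xi_\phi$ be dual to $t,r,\theta,\phi_*$. Put $b=1+\Lambda a^2/3$ and $\Delta_\theta=1+\Lambda a^2\cos^2\theta/3$. The dual metric, multiplied by $r^2+a^2\cos^2\theta$, is
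\begin{equation}\label{EqSymbol}
\begin{gathered}
 p=\frac{Y^2-\Pi^2}{\mu}+K,\qquad \Pi=b\bigl((r^2+a^2)\tau_*+a\xi_\phi\bigr),\qquad Y=\mu\xi_r-\mathfrak f(r)\Pi,\\
 K=\Delta_\theta\xi_\theta^2+\frac{b^2(a\sin^2\theta\,\tau_*+\xi_\phi)^2}{\Delta_\theta\sin^2\theta},
\end{gathered}
\end{equation}
where $\mathfrak f(r_\pm)=\pm1$. Beyond the horizons $dr$ is timelike, and the sign of $\mathfrak f$ shows that future causal curves move away from $[r_-,r_+]$. This gives (1).

The quantities $\tau_*,\xi_\phi,K$ are conserved, hence so is $J=(\tau_*^2+K)^{1/2}$. On $p=0$ we have $|\xi|\sim J+|\xi_r|$ and $L=\{J=0\}$. On $L$,
\[
 \frac{d}{dt}\log|\xi_r|=\frac{\mu'(r_\pm)}{2b\,\mathfrak f(r_\pm)(r_\pm^2+a^2)}<0.
\]
So $|\xi_r|$ decreases at a definite rate wherever $J/|\xi_r|$ is small. This proves (2), and shows that $L$ attracts a neighborhood as $t\to-\infty$.

On a backward trajectory which does not tend to $L$, we therefore have $|\xi|\sim J$, and $t$ is comparable to the parameter of $H_p$. With dots denoting $H_p$,
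\[
 \dot r^2=4R(r),\quad\ddot r=2R'(r),\qquad R=\Pi^2-K\mu=k_4r^4+k_2r^2+2\bhm Kr-a^2k_0.
\]
The $k_i$ are conserved, and $k_4=b^2\tau_*^2+\Lambda K/3>0$. If $K=0$, then $\Pi=b(r^2+a^2\cos^2\theta)\tau_*$ along the trajectory. Then $|\dot r|$ is bounded below, which contradicts (1). So $K>0$.

In this case $R>0$ where $\mu<0$, $R'(0)>0$, and $R'$ has at most two positive zeros, counted with multiplicity. A zero of $R$ at $r_\pm$ is simple, since $R'=-K\mu'$ there. It follows that, in $\cO$, $R$ is never positive between two of its zeros. It also follows that a multiple zero $r_0$ lies in $(r_-,r_+)$, satisfies $R''(r_0)>0$, and is the only zero. Hence $r$ tends to such a zero, and the trajectory tends to
\[
 \Gamma=\{Y=0,\ R'(r)=0,\ J\ne0\}.
\]
This set stays away from $L$, because $\xi_r$ is constant on its trajectories. It is therefore compact.

Near $\Gamma$, the function $W=\Pi^2/\mu$ has a nondegenerate minimum in $r$ at a point $r_0(\tau_*,\xi_\phi)$. Put $x=\operatorname{sgn}(r-r_0)(W(r)-W(r_0))^{1/2}$ and $\psi_\pm=\mu^{-1/2}Y\mp x$. These functions are smooth, $\pa_rx>0$, and on $p=0$
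\[
 H_p\psi_\pm=\mp2\sqrt\mu\,(\pa_rx)\psi_\pm,\quad\{\psi_+,\psi_-\}=2\sqrt\mu\,\pa_rx,\quad\psi_+\psi_-=W(r_0)-K.
\]
Restrict $\varphi_+=\psi_+$ and $\varphi_-=\psi_-/J$ to the sheet $\tau=-h$, on which $H_pt>0$. The restriction does not change their bracket on $\Gamma$, since $H_p\psi_\pm=0$ there.

The set $\Gamma_+$ is closed, being the complement of the basin of $L$. Near $\Gamma$ it contains $\{\psi_+=0\}$. Conversely, at a point of $\Gamma_+$ near $\Gamma$, the double zero of $R$ must be $r_0$, so $\psi_+\psi_-=0$. If $\psi_+\ne0$, then $r$ moves away from $r_0$ in the past and never turns, which is impossible. Thus $\Gamma_+=\{\psi_+=0\}$ near $\Gamma$, and $\Gamma_+$ is smooth everywhere by flow invariance. This proves (3).

For (4), it suffices by the uniform subadditive ergodic theorem \cite{Sch} to show that all Lyapunov exponents of each ergodic measure for $\Phi_t|_\Gamma$ vanish. The cone over $\Gamma$ is symplectic of dimension four, and the commuting fields $H_h$ and $H_{\xi_\phi}$ are tangent to it. We identify $\Gamma$ with its section $J=1$. Where the two fields are independent, they form an invariant frame of a Lagrangian plane, and $dh,d\xi_\phi$ form an invariant coframe of the quotient. For a measure carried by this set, the exponents vanish by recurrence.

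The field $H_{\xi_\phi}$ does not vanish where $K>0$. So on the remaining trajectories $H_h$ is a multiple of $H_{\xi_\phi}$, and $z=\cos\theta$ is constant. From \eqref{EqSymbol} one finds, with the same coefficients as in $R$,
\[
 \dot z^2=4(k_0+k_2z^2-a^2k_4z^4),\qquad\ddot z=4z(k_2-2a^2k_4z^2),
\]
where $k_0=K-b^2(a\tau_*+\xi_\phi)^2$. On $\Gamma$, the equation $R'(r_0)=0$ forces $k_2<0$. Hence $z=0$. Near such points, $\theta,\phi,\xi_\theta,\xi_\phi$ are coordinates on the cone over $\Gamma$. The set $\{z=\xi_\theta=0\}\subset\Gamma$ consists of circles on which the flow is a rotation. The transversal linearization is $\ddot z=4k_2z$, whose solutions are bounded. So the exponents vanish here too.
\end{proof}

By (1), $\alpha_{\rm lin}$ does not depend on the shell used to define it. With $\mathfrak m$ ranging over the invariant probability measures on $\Gamma$, we set
\begin{equation}\label{EqNu}
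 \nu_0=\min_{\mathfrak m}\int\ell\,d\mathfrak m>0.
\end{equation}

\subsection{Perturbations}

We only use finitely many shells. For these, Lemma~\ref{LemFlow}(1) persists under uniformly small perturbations of the metric.

\begin{lemma}\label{LemPhi}
Let $X'$ be a shell and $N\in\mathbb N$. For small $c$ there are real $C^N$ functions $\varphi_c,\ell_c$ on $T^*\R^3\setminus o$, homogeneous of degrees $1$ and $0$ and supported over a fixed compact set, such that
\[
 H_{h_c}\varphi_c=-\ell_c\varphi_c\ \text{ over }X',\qquad(\varphi_c,\ell_c)\to(\varphi_0,\ell_0)\ \text{ in }C^N\text{ as }c\to0.
\]
The functions $\varphi_0,\ell_0$ are smooth and independent of $N$, and $\varphi_0$ is a defining function of $\Gamma_+$ over $X'$.
\end{lemma}

\begin{proof}
Since $S^*\cO$ is simply connected, the closed hypersurface $\Gamma_+$ has a global defining function $\varphi_0$. By Lemma~\ref{LemFlow}(3) and (4), $\Gamma$ is $r$-normally hyperbolic for every $r$. Such a manifold and its local unstable manifold persist under $C^r$-small perturbations of the flow, and vary continuously in $C^r$ \cite[Theorem~4.1]{HPS}.

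Take $r=N+2$, and apply $\Phi^c_t$, for one large $t$, to the perturbed local unstable manifold. We obtain a hypersurface to which $H_{h_c}$ is tangent. Near the compact set $\Gamma_+\cap S^*X'$ it is a graph $\{\varphi_0=\gamma_c\}$, with $\gamma_c\to0$ in $C^{N+2}$. Extend $\gamma_c$, preserving this convergence, and put $\varphi_c=\varphi_0-\gamma_c$. Over a neighborhood of $X'$, the function $H_{h_c}\varphi_c$ vanishes where $\varphi_c$ does. So $\ell_c=-H_{h_c}\varphi_c/\varphi_c$ converges in $C^N$. Finally, cut off both functions outside $X'$.
\end{proof}

After changing the sign of $\varphi_-$ near components of $\Gamma$ if necessary, we have $\{\varphi_0,\varphi_-\}>0$ near $\Gamma$. The function $\ell_0-\ell$ is the derivative along the flow of $-\log|\varphi_0/\varphi_+|$. Thus $\ell_0$ may replace $\ell$ in \eqref{EqNu}.

\begin{lemma}\label{LemRates}
Let $0<\nu<\nu_0$. The following hold for $t\ge0$ and trajectory segments over $X'$.
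\begin{enumerate}
\item If $\sigma$ is large enough, then $\varrho_t^{\sigma-1/2}\exp\bigl(-\int_0^t\ell_0\circ\Phi_{t'}\,dt'\bigr)\le C_\sigma e^{-\nu t}$.
\item If $\zeta\in\Gamma_+$ and $\Phi_t\zeta\in S^*X'$, then $\operatorname{dist}(\zeta,\Gamma)\le Ce^{-\nu t}$.
\item If $\pa_t$ is admissible, then $\varrho^c_t\le C$, uniformly for small $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Averages over segments in a compact set, with lengths tending to infinity, accumulate at invariant probability measures on that set. By recurrence and Lemma~\ref{LemFlow}(3), these measures are carried by $L\cup\Gamma$.

For (1), apply this to $(\sigma-\frac12)H_h\log|\xi|-\ell_0$. This function is less than $-\nu_0$ on $L$ for large $\sigma$, and its averages on $\Gamma$ are at most $-\nu_0$. For (2), note that the backward flow takes the compact set $\Gamma_+\cap S^*X'$ into a small neighborhood of $\Gamma$ in bounded time. There $\varphi_-$ is multiplied by $\exp(-\int\ell)$, and we apply the same observation to $-\ell$.

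In (3), $h\ne0$ on $\Gamma$. So $|h_c|\gtrsim|\xi|$ on an open neighborhood $\mathcal U$ of $\Gamma$ for small $c$. Invariant measures on $S^*X'\setminus\mathcal U$ are carried by $L$. Hence there is $T_1$ such that $\varrho_{T_1}\le1/4$ on segments which avoid $\mathcal U$. By compactness, $\varrho^c_{T_1}\le1/2$ on such segments of $\Phi^c$ for small $c$. Thus $|\xi|$ grows at most by a fixed factor while a trajectory avoids $\mathcal U$. Whenever the trajectory lies in $\overline{\mathcal U}$, conservation of $h_c$ gives $|\xi|\lesssim|h_c|\lesssim|\xi(0)|$.
\end{proof}

For a fixed cutoff $\chi$, let $M_c(T)$ be $1$ plus the supremum of $\varrho^c_T$ over segments ending in $\supp\chi$. By Lemma~\ref{LemFlow}(2) and continuity, there is $C_1$, independent of $T$, such that
\begin{equation}\label{EqM}
 M_c(T)\le C_1\quad\text{for }|c|\le c(T).
\end{equation}
If $\pa_t$ is admissible, then $c(T)>0$ can be taken independent of $T$.

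\section{Estimates on bounded time intervals}\label{SecLocal}

From now on, $\sigma\ge1$ and $\sigma'=\sigma-\frac12$. We write $\Psi^k$ for the pseudodifferential operators of order $k$ on $\R^3$ with symbol estimates uniform in $y$.

\subsection{Reduction to a first order equation}

Write $L_c=\pa_t^2+iA_1\pa_t-A_2$, with $A_1,A_2$ acting in $y$. Since $h_c-\tilde h_c$ is elliptic, we can solve $A(A_1-A)=A_2$ modulo $\Psi^{-\infty}$, with $A\in\Psi^1$ of principal symbol $h_c$ and smooth in $c$. With $\tilde A=A_1-A$, we have $L_c=(\pa_t+iA)(\pa_t+i\tilde A)$ modulo $\Psi^{-\infty}$.

For $c=0$, the operators $A_1,A_2$ are symmetric with respect to $\rho_0\,dy$, where $\rho_0=|g_0|^{1/2}|g_0^{00}|$. Denote this adjoint by $\dagger$, and put $B=A+A^\dagger-A_1$. Then $B$ is symmetric, with principal symbol $h-\tilde h>0$. Modulo $\Psi^{-\infty}$, the operator $AB=AA^\dagger-A_2$ is symmetric, and hence so is $B^{-1/2}AB^{1/2}$. Here roots and inverses are taken modulo $\Psi^{-\infty}$.

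Fix $E=\rho_0^{1/2}B^{-1/2}$, and for all small $c$ set
\[
 \mathsf H_c=EAE^{-1},\qquad W_cv[t]=E(\pa_t+i\tilde A)v.
\]
Then $\mathsf H_c-\mathsf H_c^*\in\Psi^0$ has principal symbol $O(|c|)$, and
\begin{equation}\label{EqHalf}
 (\pa_t+i\mathsf H_c)W_cv[t]=EL_cv+R_cv[t],\qquad R_c\in\Psi^{-\infty}.
\end{equation}
For real $v$, the complex conjugate of $(\pa_t+i\tilde A)v$ is $(\pa_t+iA')v$, where $A'$ has principal symbol $-\tilde h_c(y,-\xi)=h_c(y,\xi)$. Since $A'-\tilde A$ is elliptic, real data $U$ satisfy
\begin{equation}\label{EqEquiv}
 \|W_cU\|_{\sigma'}\lesssim\|U\|_\sigma,\qquad\|\chi U\|_\sigma\lesssim\|\chi W_cU\|_{\sigma'}+\|U\|_{\sigma-1},
\end{equation}
where $\chi$ is a cutoff or $\chi=1$.

Let $V_l(t)$ be the propagator of $\pa_t+i\mathsf H_c+\Op(l)$, for a real symbol $l$ of degree $0$. By Egorov's theorem, $V_l(t)^*\chi\la D\ra^{2\sigma'}\chi V_l(t)\in\Psi^{2\sigma'}$ has principal symbol
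\begin{equation}\label{EqEgorov}
 |\xi|^{2\sigma'}q_t,\qquad q_t=(\chi\circ\Phi^c_t)^2(\varrho^c_t)^{2\sigma'}\exp\Bigl(-2\int_0^t\bigl(l+O(|c|)\bigr)\circ\Phi^c_{t'}\,dt'\Bigr).
\end{equation}
The $O(|c|)$ term does not depend on $\sigma$. The sharp G\aa rding inequality gives
\begin{equation}\label{EqGarding}
 \|\chi V_l(t)w\|_{\sigma'}\le(\sup q_t)^{1/2}\|w\|_{\sigma'}+C_t\|w\|_{\sigma'-1/2}.
\end{equation}
Moreover, $\chi V_l(t)(1-\chi')$ is smoothing if $\chi\prec\chi'$ and $t\ge0$, since shells are backward invariant. Taking $l=0$ and using \eqref{EqHalf} and \eqref{EqEquiv}, we obtain
\begin{equation}\label{EqLinTop}
 \|\chi\tilde S_c(T)U\|_\sigma\le C_\sigma M_c(T)^{\sigma'}e^{C|c|T}\|U\|_\sigma+C_{\sigma,T}\|U\|_{\sigma-1/2}.
\end{equation}

\subsection{Non-smooth coefficients}

We use paradifferential operators $T_k$ whose symbols are Lipschitz in $y$ and smooth in $\xi\ne0$. The operators $T_kT_{k'}-T_{kk'}$ and $T_k^*-T_{\bar k}$ are one order lower than the individual terms, with norms controlled by the Lipschitz symbol seminorms \cite[Chapter~6]{Met}. For a solution of \eqref{EqV}, put
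\[
 \cB(t)=\sum_{|\gamma|\le j+1}\|\pa^\gamma v(t)\|_{L^\infty}+\|f(t)\|_{L^\infty}.
\]

\begin{lemma}\label{LemPara}
Let $v$ be a smooth solution of \eqref{EqV}, compactly supported in $y$, with $\pa^\gamma v$ uniformly small for $|\gamma|\le j$. Let $h_c+k$ and $\tilde h_c+\tilde k$ be defined like $h_c$ and $\tilde h_c$, using the coefficients $\sfa(y,c+v,\pa v)$. Then $w=W_cv[t]+iET_{\tilde k}v$ satisfies, for $\sigma>1$,
\begin{gather*}
 \|w-W_cv[t]\|_{\sigma'}\lesssim\|\tilde\sfa\|_{L^\infty}\|v[t]\|_\sigma,\\
 \|(\pa_t+i\mathsf H_c+iT_k)w\|_{\sigma'}\lesssim(\cB+\cB^2)\|v[t]\|_\sigma+\|f\|_{\sigma-1}+\|v[t]\|_1.
\end{gather*}
For symmetric $Q\in\Psi^{2\sigma'}$, one has $|\Re\la iQT_kw,w\ra|\le C_Q\cB\|w\|_{\sigma'}^2$.
\end{lemma}

\begin{proof}
The symbols $k,\tilde k$ are real and of degree one. They depend smoothly on $\tilde\sfa$ and vanish with it, which gives the first estimate. Their first derivatives in $(t,y)$ are $O(\cB)$. So $QT_k-T_k^*Q$ has order $2\sigma'$ and norm $O(\cB)$, which gives the last estimate.

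Comparing coefficients, $k+\tilde k=\tilde\sfa^{i0}\xi_i$ and $h_c\tilde k+k\tilde h_c+k\tilde k=\tilde\sfa^{il}\xi_i\xi_l$. Hence
\[
 (\pa_t+iA+iT_k)(\pa_t+i\tilde A+iT_{\tilde k})v=L_cv+T_{\tilde\sfa^{i\nu}}\pa_i\pa_\nu v,
\]
up to an error of size $\cB\|v[t]\|_\sigma+\|v[t]\|_1$ in $H^{\sigma-1}$. By \eqref{EqV}, the right hand side equals $(T_{\tilde\sfa^{i\nu}}-\tilde\sfa^{i\nu})\pa_i\pa_\nu v+F_2+ef$. With $C_*$ denoting Zygmund spaces, the paraproduct and Moser estimates give
\begin{gather*}
 \|(T_{\tilde\sfa}-\tilde\sfa)\pa_i\pa_\nu v\|_{\sigma-1}\lesssim\|\tilde\sfa\|_{\sigma-j}\|\pa_i\pa_\nu v\|_{C_*^{j-1}}\lesssim\cB\|v[t]\|_\sigma,\\
 \|F_2\|_{\sigma-1}+\|ef\|_{\sigma-1}\lesssim(\cB+\cB^2)\|v[t]\|_\sigma+\|f\|_{\sigma-1}.
\end{gather*}
It remains to apply $E$ and to note that $[E,T_k]$ has order $-1/2$ and norm $O(\cB)$.
\end{proof}

Under the same hypotheses we have the usual tame energy estimate
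\begin{equation}\label{EqTame}
 \|v[t]\|_\sigma\le C_\sigma\exp\Bigl(C_\sigma\int_0^t(1+\cB^2)\Bigr)\Bigl(\|v[0]\|_\sigma+\int_0^t\|f\|_{\sigma-1}\Bigr),\qquad\sigma\ge1.
\end{equation}
It follows from the $H^1$ energy estimate, applied for $\sigma>1$ to $\la D\ra^{\sigma-1}v$ in the paralinearized equation, and from the last two displayed bounds.

\subsection{Local existence}

We use the theorem of Smith and Tataru for a vector-valued unknown with scalar principal part. It is written in scalar notation in \cite{ST}, but the number of components plays no role in its proof. This is also the form in which it is applied to metrics depending on $\pa u$; see for instance \cite{AIT}.

\begin{thm}[\cite{ST}]\label{ThmST}
Let $s>2$ and $R>0$. On $\R^{1+3}$, consider
\[
 \mathbf g^{\mu\nu}(Z)\pa_\mu\pa_\nu Z=\mathbf q^{\mu\nu}(Z)(\pa_\mu Z,\pa_\nu Z),
\]
where $\mathbf g$ is Lorentzian, $\mathbf g^{00}=-1$, and $\mathbf g,\mathbf g^{-1},\mathbf q$ are bounded with all derivatives. There are $T_R,C_R>0$ such that data with $\|Z[0]\|_s\le R$ have a solution on $[0,T_R]$, continuous in $H^s\oplus H^{s-1}$, with $\|\pa Z\|_{L^2L^\infty}\le C_R$. Solutions of $\mathbf g^{\mu\nu}(Z)\pa_\mu\pa_\nu\psi=0$ satisfy, for every $t_0\in[0,T_R]$,
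\begin{equation}\label{EqStrichartz}
 \|\pa\psi\|_{L^2L^\infty}\le C_R\|\psi[t_0]\|_s,\qquad\|\psi\|_{L^2L^\infty}\le C_R\|\psi[t_0]\|_{s-1}.
\end{equation}
\end{thm}

Given $T$, put $D_\sigma=\|v[0]\|_\sigma+\|f\|_{L^2([0,T];H^{\sigma-1})}$.

\begin{prop}\label{PropLocal}
Let $s_0>s_*$ and $T>0$, and let $v[0]$ and $f$ be smooth and supported over $\cO$. If $D_{s_0}$ is small enough depending on $T$, then \eqref{EqV} has a smooth solution on $[0,T]\times\R^3$, and
\[
 \|v[t]\|_\sigma\le C_{\sigma,T}D_\sigma\ \ (\sigma\ge1),\qquad\|\cB\|_{L^2}\le C_TD_{s_0},\qquad\|N_c(v)\|_{L^1L^2}\le C_TD_1D_{s_0}.
\]
This holds uniformly for small $c$.
\end{prop}

\begin{proof}
Let $v$ be a smooth solution on $[0,T')$, $T'\le T$, with $\|v[t]\|_{s_0}$ below a small fixed constant. We show that $\|\cB\|_{L^2(0,T')}\le C_T$. Then \eqref{EqTame} gives the first bound, and existence up to time $T$ follows by continuity.

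If $s_0>5/2+j$, Sobolev embedding and the equation give $\cB\lesssim\|v[t]\|_{s_0}+\|f\|_{s_0-1}$. This proves the claim, and also the second bound.

Otherwise $f=0$. Let $Z$ have as components the functions $\pa^\gamma v$ with $|\gamma|\le j$, the coordinates $t,y$, and the constant $c$. The last three are annihilated by $\pa_t^2+\sfa^{i\nu}\pa_i\pa_\nu$. By \eqref{EqNormal}, differentiated once if $j=1$, this operator maps the other components to polynomials of degree at most two in $\pa Z$, with coefficients smooth in $Z$. Inserting factors $\pa_tt=1$ makes these polynomials homogeneous quadratic. After modifying the coefficients away from the range of $Z$, we obtain a system as in Theorem~\ref{ThmST}.

Apply that theorem with $s=s_0-j$, starting at any time in $[0,T')$. To do so, cut off the data of $t,y,c$ outside a large ball, whose radius depends only on $T$. The resulting solution is smooth, by the energy estimate and the bound on $\pa Z$. By finite speed of propagation, it equals $Z$ on a cone containing the support of $v$. Finitely many time steps give $\|\cB\|_{L^2}\le C_T$.

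The right hand sides of the equations for $\pa^\gamma v$, $|\gamma|\le j$, are bounded in $H^{s_0-j-1}$ by $C(1+\cB^2)\|v[t]\|_{s_0}$. So \eqref{EqStrichartz} and Duhamel's formula give $\|\cB\|_{L^2}\lesssim D_{s_0}$. For $j=0$, the same argument with one derivative less gives
\begin{equation}\label{EqLowStrichartz}
 \|v\|_{L^2L^\infty}\lesssim D_{s_0-1}.
\end{equation}
When $s_0>5/2$, this follows from Sobolev embedding, also for $f\ne0$.

We turn to the last bound. If $j=1$, then $|N_c(v)|\lesssim\cB\,(|v|+|\pa v|)$, which suffices. If $j=0$, there is the additional term $|v||\pa_y\pa v|$. By \eqref{EqLowStrichartz} and interpolation, its norm is at most $CD_{s_0-1}D_2\lesssim D_1D_{s_0}$.
\end{proof}

\subsection{The top order estimate}

Small nonlinear solutions obey an analogue of \eqref{EqLinTop}.

\begin{prop}\label{PropTop}
Let $\sigma>1$. In the setting of Proposition~\ref{PropLocal}, if $D_{s_0}$ is small enough depending on $\sigma$ and $T$, then
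\[
 \|\chi v[T]\|_\sigma\le C_\sigma M_c(T)^{\sigma'}e^{C|c|T}\|v[0]\|_\sigma+C_{\sigma,T}\bigl(\|v[0]\|_1+\|f\|_{L^2H^{\sigma-1}}\bigr).
\]
Here $C_\sigma$ is independent of $T$, and $C$ is independent of $\sigma$ and $T$.
\end{prop}

\begin{proof}
Let $w$ be as in Lemma~\ref{LemPara}, and put
\[
 Q(t)=V_0(T-t)^*\chi\la D\ra^{2\sigma'}\chi V_0(T-t)\in\Psi^{2\sigma'}.
\]
Then $\frac d{dt}\la Qw,w\ra=2\Re\la Q(\pa_t+i\mathsf H_c)w,w\ra$. By Lemma~\ref{LemPara} and Proposition~\ref{PropLocal},
\[
 \|\chi w(T)\|_{\sigma'}^2\le\|\chi V_0(T)w(0)\|_{\sigma'}^2+C_{\sigma,T}D_\sigma\bigl(D_{s_0}D_\sigma+D_1+\|f\|_{L^2H^{\sigma-1}}\bigr).
\]
Apply \eqref{EqGarding} to the first term on the right, and pass from $w$ to $v$ by \eqref{EqEquiv} and Lemma~\ref{LemPara}. By interpolation, any norm of $v$ of order less than $\sigma$ is bounded by $\eps' D_\sigma+C_{\eps',T}D_1$, for every $\eps'>0$. Taking $\eps'$ and $D_{s_0}$ small and using Young's inequality, we obtain the claim.
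\end{proof}

\section{Quasilinear wave and Klein-Gordon equations}\label{SecGlobal}

\subsection{Forward solution operators}

We first extend Theorem~\ref{ThmInput} to the operators $L_c$, allowing a large loss of derivatives.

\begin{prop}\label{PropDecay}
Let $0<\alpha<\alpha_0$. There are $\sigma$ and $C$ such that $|S_c(t)U|_1\le Ce^{-\alpha t}|U|_{\sigma+1}$ for all $t\ge0$ and all sufficiently small $c$.
\end{prop}

\begin{proof}
Choose $\alpha<\alpha'<\alpha_0$ and $2\alpha'<\nu<\nu_0$. Fix cutoffs $\chi\prec\chi_1\prec\chi_2$ and a shell $X'$ containing their supports in its interior. Let $|\cdot|_{1,X'}$ be the analogue of $|\cdot|_1$ on $X'$. By Theorem~\ref{ThmInput} and the uniform boundedness principle on $C^\infty(X')^2$,
\begin{equation}\label{EqWeak}
 |\tilde S_0(t)U|_{1,X'}\le Ce^{-\alpha't}\|U\|_\sigma
\end{equation}
for large $\sigma$. Fix such a $\sigma\ge2$ for which Lemma~\ref{LemRates}(1) holds as well.

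Each use of the symbol calculus below, including \eqref{EqEgorov} and \eqref{EqGarding}, involves finitely many derivatives of the symbols. Their number depends on $\sigma$, but not on the length of the time interval. We take $N$ in Lemma~\ref{LemPhi} larger than this number. Put $\Theta=\Op(\varphi_c)$, with the symbol cut off near $\xi=0$, and
\[
 \cN(U)=\|U\|_\sigma+\|\Theta W_cU\|_{\sigma'}.
\]
Then $\|U\|_\sigma\le\cN(U)\lesssim\|U\|_{\sigma+1}$. We claim that for large $T$, and $c$ small depending on $T$,
\begin{equation}\label{EqContract}
 \cN(\chi\tilde S_c(T)U)\le e^{-\alpha'T}\cN(U)+C_T\|U\|_1.
\end{equation}

In the proof of the claim, $0\le t\le T$, and constants without a subscript $T$ are independent of $T$. We write $\mathcal E$ for any quantity which, for every $\eps'>0$, is bounded by $\eps'\cN(U)+C_{\eps',T}\|U\|_1$. By interpolation, this includes $C_T\|U\|_{\sigma-1/2}$ and $C_T\|\Theta W_cU\|_{\sigma'-1/2}$. Let $u[t]=\tilde S_c(t)U$ and $w(t)=W_cu[t]$.

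\emph{Step 1.} We show that
\begin{equation}\label{EqUncertainty}
 \|\chi_2w(t)\|_{\sigma'}\le Ce^{-\nu t/2}\cN(U)+\mathcal E.
\end{equation}
Let $q^c_t$ be the symbol in \eqref{EqEgorov} for $l=0$ and the cutoff $\chi_2$, and put $\omega=e^{-\nu t}$. By Lemma~\ref{LemFlow}(2), $q^0_t\le C$. By Lemma~\ref{LemRates}(2), the restriction of $q^0_t$ to $\Gamma_+$ is supported within distance $C\omega$ of $\Gamma$.

Let $\kappa\ge0$ be homogeneous of degree $0$, equal to $1$ near $\Gamma$, and supported where $\{\varphi_0,\varphi_-\}>0$. The symbol $b=\kappa\,\omega\arctan(\varphi_-/\omega)$ satisfies
\[
 |b|\le C\omega,\qquad\{\varphi_0,b\}=\frac{\kappa\{\varphi_0,\varphi_-\}}{1+\varphi_-^2/\omega^2}+O(\omega).
\]
Hence $q^0_t+\omega\le C'\{\varphi_0,b\}+C''\omega$ on $\Gamma_+\cap S^*X'$, for suitable $C',C''$. By compactness, for $c$ small depending on $T$,
\[
 q^c_t\le C'\{\varphi_c,b\}+C''\omega+C_T\varphi_c^2/|\xi|^2
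\]
over $X'$. This also holds elsewhere, since $q^c_t$ and $b$ vanish there. With $w_0=\la D\ra^{\sigma'}w(0)$, the sharp G\aa rding inequality gives
\[
 \|\chi_2w(t)\|_{\sigma'}^2\le C\bigl|\la[\Theta,\Op(b)]w_0,w_0\ra\bigr|+C\omega\cN(U)^2+\mathcal E^2.
\]
Expand the commutator. We have $\|\Theta w_0\|_0+\|\Theta^*w_0\|_0\le C\cN(U)$, since $\varphi_c$ is real. We also have
\[
 \|\Op(b)w_0\|_0+\|\Op(b)^*w_0\|_0\le C\omega\|w_0\|_0+C_T\|w_0\|_{-1/2}.
\]
So the commutator term is at most $C\omega\cN(U)^2+\mathcal E^2$, which proves \eqref{EqUncertainty}.

\emph{Step 2.} Over $X'$, the principal symbol of $i[\mathsf H_c,\Theta]$ is $-\ell_c\varphi_c$. By \eqref{EqHalf},
\[
 \bigl(\pa_t+i\mathsf H_c+\Op(\ell_c)\bigr)\Theta w=Rw+\Theta R_cu[t],
\]
where $R$ has order $1$ and $\chi_1R$ has order $0$. Use Duhamel's formula and multiply by $\chi$. The terms $(1-\chi_1)Rw$ and $\Theta R_cu[t]$ contribute $\mathcal E$. To the other terms we apply \eqref{EqGarding} with $l=\ell_c$. Here $\sup q_t\le Ce^{-2\nu t}$ for $t\le T$ and small $c$, by Lemma~\ref{LemRates}(1). Together with \eqref{EqUncertainty}, this gives
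\begin{align*}
 \|\chi\Theta w(T)\|_{\sigma'}&\le Ce^{-\nu T}\cN(U)+C\int_0^Te^{-\nu(T-t)}\|\chi_2w(t)\|_{\sigma'}\,dt+\mathcal E\\
 &\le Ce^{-\nu T/2}\cN(U)+\mathcal E.
\end{align*}
Both $\|\chi u[T]\|_\sigma$ and $\|[\Theta W_c,\chi]u[T]\|_{\sigma'}$ are bounded by $C\|\chi_2u[T]\|_\sigma+\mathcal E$. By \eqref{EqEquiv} and \eqref{EqUncertainty}, they satisfy the same estimate. Since $\nu/2>\alpha'$, we obtain \eqref{EqContract}.

\emph{Step 3.} Fix $T$ so that \eqref{EqContract} holds and so that, by Lemma~\ref{LemFlow}(1), a solution on $X'$ at times $t\ge T$ is determined by its data on $X$. Let $L_cu=0$. Let $\bar u_n$ be the mean of $u(nT)$ over $X$ if $m=0$, and $0$ if $m>0$. Put $U_n=\chi(u-\bar u_n)[nT]$.

Then $U_{n+1}$ differs from $\chi\tilde S_c(T)U_n$ by $(\bar u_n-\bar u_{n+1})(\chi,0)$, and $|\bar u_n-\bar u_{n+1}|\le C_T\|U_n\|_1$. Thus
\[
 \cN(U_{n+1})\le e^{-\alpha'T}\cN(U_n)+C_T\|U_n\|_1.
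\]
The energy estimate gives $\|(\tilde S_c(t)-\tilde S_0(t))U_0\|_1\le C_t|c|\|U_0\|_2$. So \eqref{EqWeak} implies
\[
 \|U_n\|_1\le\bigl(Ce^{-\alpha'nT}+C_{nT}|c|\bigr)\cN(U_0).
\]
It follows that $\cN(U_n)\le(C_Tne^{-\alpha'nT}+C_{n,T}|c|)\cN(U_0)$. For one large $n$ and all small $c$, this is at most $e^{-\alpha nT}\cN(U_0)$. Iterating this inequality proves the proposition.
\end{proof}

At the expense of the rate, the loss can be made as small as we wish.

\begin{cor}\label{CorDecay}
For each $\eta>0$, one has $|S_c(t)U|_1\le C_\eta e^{\eta t}|U|_1$ for small $c$. For each $\theta\in(0,1)$ there is $\beta>0$ such that, for small $c$,
\[
 |S_c(t)U|_1\le Ce^{-2\beta t}|U|_{1+\theta}.
\]
\end{cor}

\begin{proof}
Let $P_n$ be finite rank orthogonal projections in $\cH^1$, with smooth ranges, which converge strongly to the identity. Apply \eqref{EqLinTop} with $\sigma=1$ to extended data, of mean zero if $m=0$. The last term there is the norm of a compact operator applied to $U\in\cH^1$. By \eqref{EqM}, there is therefore $C_0$ such that for each $T$,
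\[
 \|S_c(T)(1-P_n)\|_{\cH^1\to\cH^1}\le C_0
\]
for large $n$ and small $c$.

In particular, $S_0(1)$ has essential spectral radius at most $1$. Its spectrum outside the closed unit disc thus consists of isolated eigenvalues of finite multiplicity. Smooth data have bounded orbits, so the corresponding spectral projections vanish on a dense set. Hence the spectral radius is at most $1$.

Choose $T$ with $\|S_0(T)\|+C_0+1\le e^{\eta T}$. Since $S_c(T)P_n\to S_0(T)P_n$ in norm as $c\to0$, we get $\|S_c(T)\|\le e^{\eta T}$ for small $c$. This proves the first bound. Interpolating it with Proposition~\ref{PropDecay} bounds $S_c(t)\colon\cH^{1+\theta}\to\cH^1$ by $Ce^{(\eta-\alpha\theta/\sigma)t}$. Now take $\eta<\alpha\theta/\sigma$.
\end{proof}

\subsection{Solving the quasilinear equation}

We prove the existence statement of Theorem~\ref{ThmGeneral} and the bounds \eqref{EqBounds}. Put
\[
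 \lambda=\frac{s-s_0}{s-1},\qquad\theta=\frac\lambda4.
\]
Take $\beta\le\alpha/2$ as in Corollary~\ref{CorDecay}. We may assume $\eta\le\lambda\beta/4$.

We construct $u$ in steps of length $T$. Let $c_n$ be the mean of $u(nT)$ over $X$ if $m=0$, and $0$ if $m>0$. In step $n$, we apply Proposition~\ref{PropLocal} with $c=c_n$, data $\mathsf E(u-c_n)[nT]$ and forcing $\mathsf Ef$, and we restrict the solution to $X$. Write
\begin{gather*}
 f_n=\|f\|_{L^2([nT,(n+1)T];H^{s-1}(X))}\le De^{-\alpha nT},\\
 x_n=|u[nT]|_1,\qquad y_n=|u[nT]|_{s_0}+f_n,\qquad z_n=|u[nT]|_s.
\end{gather*}
If $c_n$ and $y_n$ are small depending on $T$, then step $n$ is possible. In that case Proposition~\ref{PropTop} and \eqref{EqM} give $z_{n+1}\le C_*z_n+C_T(x_n+f_n)$, with $C_*$ independent of $T$. We fix $T$ with $C_*\le e^{\eta T}$.

We claim that
\begin{equation}\label{EqBoot}
 x_n\le KDe^{-\beta nT}
\end{equation}
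for all $n$, if $K\ge1$ is large and then $\eps$ is small. Implicit constants below may depend on $T$, but not on $K$, $D$ or the number of steps.

Suppose that the steps $n<N$ have been carried out and satisfy \eqref{EqBoot}. We have $|c_{n+1}-c_n|\lesssim x_n+f_n$. So for $n\le N$,
\begin{equation}\label{EqBoot2}
 |c_n|\lesssim KD,\qquad|c_N-c_n|\lesssim KDe^{-\beta nT},\qquad z_n\lesssim KDe^{\eta nT}.
\end{equation}
For $n<N$, interpolation gives
\begin{equation}\label{EqBoot3}
 y_n\lesssim x_n^\lambda z_n^{1-\lambda}+f_n\lesssim KDe^{-3\lambda\beta nT/4}.
\end{equation}

We compare each step with the linear evolution at the \emph{last} constant $c_N$. Put
\[
 e_n=u[(n+1)T]-S_{c_N}(T)u[nT].
\]
Since $s_0>2$, both terms are $O(y_n)$ in $\cH^2$, so $|e_n|_2\lesssim y_n$. During step $n$, the function $v=u-c_n$ solves
\[
 L_{c_N}v=(L_{c_N}-L_{c_n})v+N_{c_n}(v)+ef.
\]
The energy estimate and Proposition~\ref{PropLocal} yield
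\[
 |e_n|_1\lesssim(|c_N-c_n|+x_n+f_n)y_n+f_n\lesssim KDe^{-\beta nT}y_n+f_n.
\]
Interpolate the two bounds on $e_n$. Since $1-\theta+3\lambda/4\ge1$ and $(1-\theta)\alpha\ge\beta$,
\[
 |e_n|_{1+\theta}\lesssim(KDe^{-\beta nT})^{1-\theta}y_n+f_n^{1-\theta}y_n^\theta\lesssim\bigl((KD)^{2-\theta}+K^\theta D\bigr)e^{-\beta nT}.
\]
In $\cH^1$ we have $u[NT]=S_{c_N}(NT)u[0]+\sum_{n<N}S_{c_N}((N-1-n)T)e_n$. Corollary~\ref{CorDecay} therefore gives
\[
 x_N\le C\bigl(1+K^\theta+K(KD)^{1-\theta}\bigr)De^{-\beta NT}.
\]
Choosing $K$ large and then $\eps$ small, we obtain \eqref{EqBoot} for $n=N$. Then \eqref{EqBoot3} holds for $n=N$ too. Thus $c_N$ and $y_N$ are small, and the induction continues.

The solution is therefore global and smooth. With $c=\lim c_n$, the bounds \eqref{EqBounds} follow from \eqref{EqBoot2}, \eqref{EqBoot3} and Proposition~\ref{PropLocal}, with $3\lambda\beta/4$ in place of $\beta$.

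The difference between $u$ and another smooth solution solves a linear equation with principal part $G(y,u,\pa u)$. For this metric the lateral boundaries of $\Omega$ are spacelike future boundaries, so $u$ is unique.

\subsection{Decay of higher derivatives}

Let $\sigma>s$. Choose $T_\sigma$ so that $e^{T_\sigma}$ exceeds $C_\sigma C_1^{\sigma'}$ times the norms of the extension operators involved. Suppose that
\begin{equation}\label{EqSmallc}
 |c|\le c(T_\sigma),\qquad C|c|\le1,
\end{equation}
with the constants of \eqref{EqM} and Proposition~\ref{PropTop}. By \eqref{EqBounds}, the smallness hypothesis of that proposition holds for $v=u-c$ on all sufficiently late intervals of length $T_\sigma$. Hence
\[
 \|(u-c)[t]\|_{\sigma,X}=O(e^{2t}).
\]
In the same way, \eqref{EqLinTop}, interpolation and Corollary~\ref{CorDecay} give $|S_c(t)U|_\sigma\lesssim e^{2t}|U|_\sigma$. The exponent $2$ does not depend on $\sigma$.

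Suppose first that $\pa_t$ is admissible or $m>0$. Then \eqref{EqSmallc} holds for all $\sigma$ once $\eps$ is small. Fix $\alpha<\alpha_1<\alpha_0$. Interpolating with very large $\sigma$ has two consequences.
\begin{enumerate}
\item By Proposition~\ref{PropDecay}, used with a rate above $\alpha_1$, for each $k$ there is $k'$ with $|S_c(t)U|_k\lesssim e^{-\alpha_1t}|U|_{k'}$.
\item If $\|(u-c)[t]\|_{1,X}=O(e^{-\gamma t})$ with $\gamma>0$, then all higher norms of $(u-c)[t]$ are $O(e^{-3\gamma t/4})$. Thus $N_c(u-c)=O(e^{-3\gamma t/2})$ in every $H^k(X)$.
\end{enumerate}
Apply Duhamel's formula to \eqref{EqV}. If $m=0$, recover the mean of $u-c$ by integrating the mean of $\pa_tu$ from infinity. By (1) and (2), any rate $\gamma$ improves to $\min(3\gamma/2,\alpha)$. Starting from \eqref{EqBounds}, we reach $\gamma=\alpha$ in finitely many steps.

At this point the right hand side of \eqref{EqV} lies in $e^{-\alpha t}L^2H^k$ for all $k$. By (1) and Young's inequality, so do $u-c$ and $\pa_tu$. Higher time derivatives are given by the equation. Thus $u-c\in e^{-\alpha t}H^\infty(\Omega)$.

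For a fixed $k$, this argument uses \eqref{EqSmallc} for only finitely many $\sigma$. Since $|c|\lesssim\eps$, it applies to arbitrary $\pa_t$ when $\eps$ is small depending on $k$. This completes the proof of Theorem~\ref{ThmGeneral}.\qed

\section{Blow-up at the endpoint}\label{SecBlow}

We prove Theorem~\ref{ThmSharp}. A Penrose limit \cite{Pen} along a null-geodesic reduces \eqref{EqBlow} to a Burgers equation. For it we use a logarithmic profile, cut off outside a parabolic domain of dependence as in \cite{L98}, which has small $H^3$ norm and almost forms a shock. We then add a small bump. Blow-up for the original equation follows from an integral inequality behind the front of the bump, in the spirit of John \cite{John} and of the test function method \cite{MP}.

The parameters are chosen in the order $V_*,R,N,\delta,\lambda$. In this section $\delta$ is unrelated to the width of $X$.

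\subsection{Rescaling}

Fix $y_0$ in the interior of $X$. Since $\pa_t$ is not past causal, there is a null covector $dt-\xi\,dy$ at $y_0$ with the same time orientation as $dt$. Its dual vector pairs to $1$ with $\pa_t$ and is null, so it is not parallel to $\pa_t$. The method of characteristics thus gives a function $S(y)$ near $y_0$, with $S(y_0)=0$, such that $d(t-S)$ is null and
\[
 \gamma:=-g_0^{-1}(d(t-S),dS)=-g_0^{-1}(d(t-S),dt)>0.
\]
Complete $S$ to coordinates $(S,\mathbf z)$ near $y_0$, with $\mathbf z\in\R^2$ constant along the characteristics and $\mathbf z(y_0)=0$. Take $0<V_*<T/2$ so small that causal curves starting near $(0,y_0)$ stay in this chart up to time $2V_*$.

For $\lambda>0$, put
\[
 U=\lambda^{-2}(t-S),\qquad V=S,\qquad z=\lambda^{-1}\mathbf z,
\]
so that $t=V+\lambda^2U$. Write the unknown of \eqref{EqBlow} as $\lambda^4u$. The equation becomes
\begin{equation}\label{EqScaled}
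 P_\lambda u+\pa_U(u_U^2)=0,\qquad P_\lambda=\lambda^2\Box_{g_0}.
\end{equation}
The operator $P_\lambda$ commutes with $\pa_U$, has no $\pa_U^2$ or $\pa_U\pa_z$ terms, and is smooth down to $\lambda=0$. Its limit is
\[
 P_0=-2\gamma(V)\pa_U\pa_V+\rho(V)\pa_U+k^{AB}(V)\pa_{z^A}\pa_{z^B},
\]
with $k$ positive definite.

\subsection{A plane wave close to breaking}

Put $n(V)=\exp\int_0^V\rho/(2\gamma)$ and $I(V)=\int_0^Vn/\gamma$. For $\lambda=0$ and $u=u(U,V)$, equation \eqref{EqScaled} is a Burgers equation for $w=u_U$. Its solution is
\begin{equation}\label{EqChar}
 w=n(V)w(U_0,0),\qquad U=U_0-I(V)w(U_0,0).
\end{equation}
Set $\kappa=1/I(V_*)$ and $\ell(V)=1-\kappa I(V)$, so that $\ell\sim V_*-V$. For large $R$, let $V_1=V_*-R^{-4}$ and $V_2=(V_1+V_*)/2$.

Let $\vartheta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, and concave on $[\frac12,1]$ with $\vartheta(\frac12)<1$. Define
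\[
 u_N(U)=\tfrac\kappa2U^2\vartheta\bigl(-N^{-1}\log|U|\bigr),\qquad u_N''=\kappa\Bigl(\vartheta-\frac{3\vartheta'}{2N}+\frac{\vartheta''}{2N^2}\Bigr).
\]
For large $N$ we have $|u_N''|\le\kappa$. So \eqref{EqChar}, with $w(\cdot,0)=u_N'$, defines a smooth function $w^0$ for $V$ in a neighborhood of $[0,V_2]$. Its integral in $U$ vanishes. Hence its primitive $u^0$ is supported in $|U|\le1$, solves \eqref{EqScaled} for $\lambda=0$, and satisfies $u^0(U,0)=u_N(U)$. Moreover,
\begin{equation}\label{EqLinear}
 |w^0|\le C_R|U|,\qquad w^0=-\gamma\ell'U/\ell\quad\text{for }|U|\le e^{-N}\ell(V),
\end{equation}
with $C_R$ independent of $N$.

The principal part at $u^0$ is the quadratic form $G_0=-2\gamma\xi_U\xi_V+2w^0\xi_U^2+k(\xi_z)$. For $|z_0|\le1$ and $\eps'>0$, consider
\[
 \Xi=U+c_1e^{AV}\bigl(|z-z_0|^2+\eps'\bigr).
\]
On $\Xi=0$, \eqref{EqLinear} gives
\begin{equation}\label{EqSpacelike}
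 G_0(d\Xi)\le|U|\bigl(-2\gamma A+2C_R+Cc_1e^{AV}\bigr)<0,
\end{equation}
if $A$ is large and then $c_1>0$ is small. Both depend only on $R$.

For small $\theta>0$, $t'=V+\theta U$ is a time function for $G_0$, and $V_1+5\theta\le V_2$. Consider the slab $-5\theta\le t'\le V_1+2\theta$, and in it the box
\[
 \mathcal K=\{|U|\le2,\ |z|^2\le2+4/c_1\}.
\]
Modify $P_\lambda$ outside $\mathcal K$ as follows. Make the coefficients of $P_0$, as functions of $(t',U)$, independent of $U$ for $|U|\ge3$, and cut off $P_\lambda-P_0$ to a compact set. This creates no $\pa_U^2$ term, and $u^0$ remains a solution for $\lambda=0$.

Let $u^\lambda$ solve the modified equation, with the data of $u^0$ at $t'=-5\theta$. By Cauchy stability, $u^\lambda$ exists on the slab for small $\lambda$ and converges to $u^0$ with all derivatives. It solves \eqref{EqScaled} on $\mathcal K$. Since $dU$ is null, it vanishes for $U\le-1$.

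\subsection{The initial data}

Let $\mathsf d(U,z)\ge|U|$ be smooth and positive away from the origin, with $\mathsf d(\tau^2U,\tau z)=\tau^2\mathsf d(U,z)$ for $\tau>0$, and with $\mathsf d=|U|$ where $|z|^2\le4|U|/c_1$. Put
\[
 \tilde u_N(U,z)=\tfrac\kappa2U^2\vartheta\bigl(-N^{-1}\log\mathsf d\bigr)\in C_c^\infty(\R^3).
\]
Then $\pa_U^3\tilde u_N$ is supported in $e^{-N}\le\mathsf d\le1$ and bounded by $C_R/(N\mathsf d)$. The set $\{\mathsf d\le\tau\}$ has volume $C_R\tau^2$. So $\|\pa_U^3\tilde u_N\|_{L^2}\le C_RN^{-1/2}$.

Fix a nonzero function $0\le b_0\in C_c^\infty((0,1)\times\{|z|<\frac12\})$. For small $\delta>0$, put
\[
 b(U,z)=R^{-2}\delta^2b_0\Bigl(\frac U\delta,\frac z{R\sqrt\delta}\Bigr),\qquad\|\pa_U^3b\|_{L^2}=CR^{-1}.
\]
Let $\chi_0(U,z)$ be smooth, compactly supported in $|U|<3$, and equal to $1$ on $\mathcal K$. As Cauchy data at $t=0$, we take those of the function
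\[
 \chi_0\cdot(u^\lambda-u_N)+\tilde u_N+b.
\]

We estimate these data in the original variables. There the function is multiplied by $\lambda^4$, and the volume element of $t=0$ is comparable to $\lambda^4\,dU\,dz$. A derivative in $U$, $z$ or $V$ costs $\lambda^{-2}$, $\lambda^{-1}$ or $1$, respectively. So only $\pa_U^3$ contributes to the $H^3\oplus H^2$ norm in the limit $\lambda\to0$. The first summand contributes nothing, since $u^\lambda\to u^0$ and $u^0=u_N$ at $V=0$. The limit superior of the norm is thus at most $C_RN^{-1/2}+CR^{-1}$. This is less than $\eps$ if $R$ and then $N$ are large.

\subsection{Proof of Theorem~\ref{ThmSharp}}

Suppose that, for a sequence $\lambda\to0$, these data have smooth solutions on $[0,T]\times X$. Denote the rescaled solution by $u$. It solves the linear equation $P_\lambda u+2u_{UU}\,\pa_Uu=0$. By finite speed of propagation for $g_0$, it vanishes for $U\le-1$, $t\le2V_*$. On $\mathcal K\cap\{t\ge0\}$, put $e=u-u^\lambda$, $d=e_U$ and $w^\lambda=u^\lambda_U$. Then
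\begin{equation}\label{EqDiff}
 P_\lambda e+\pa_U(2w^\lambda d+d^2)=0.
\end{equation}

We first show that, for small $\delta$ and then small $\lambda$,
\begin{equation}\label{EqFront}
 e=0\quad\text{for }t\ge0,\ V\le V_1,\ |z|\le R\sqrt\delta,\ -2\le U\le-\delta\ell(V)/2.
\end{equation}
If $\eps'$ is small, each such point lies in a region
\[
 \{t\ge0,\ U\ge-2,\ t'\le V_1,\ \Xi\le0\}\subset\mathcal K,\qquad|z_0|\le R\sqrt\delta.
\]
In this region $U<0$, so $b=0$, and $|z|^2\le2|z_0|^2+2|U|/c_1$. Hence either $\mathsf d=|U|$, or $|z|^2+|U|\le C_R\delta$ and so $\mathsf d\le e^{-N}$. In both cases $\tilde u_N=u_N$. Thus $e$ has zero Cauchy data on the face $t=0$, and it vanishes near the face $U=-2$.

Equation \eqref{EqDiff} can be written as the linear equation $(P_\lambda+2w^\lambda\pa_U^2)e+2u_{UU}\,\pa_Ue=0$. For its principal part, the faces $\Xi=0$ and $t'=V_1$ are spacelike future boundaries when $\lambda$ is small, by \eqref{EqSpacelike}. So $e=0$ in the region, which proves \eqref{EqFront}.

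Let $\eta(V)=\vartheta(R^4(V_*-V)-1)$. Let $\zeta(z)=\zeta_0(z/(R\sqrt\delta))$, where $\zeta_0\in C_c^\infty(\{|z|<1\})$ equals $1$ for $|z|\le\frac12$. Our test function is
\[
 \psi=\frac{\ell}{\gamma n}\Bigl(1-\frac U{\delta\ell}\Bigr)_+^4\eta^4\zeta^4,
\]
on the set $\{t\ge0,\ U\ge-\delta\ell(V)\}$. It satisfies $\psi_{UU}\ge0$. For fixed $R$ and $\delta$, the square of each of its derivatives of order at most two is bounded by a multiple of $\psi_{UU}$.

Multiply \eqref{EqDiff} by $-\psi_U$ and integrate by parts with respect to $dU\,dV\,dz$. By \eqref{EqFront}, boundary terms arise only at $t=0$. They involve only the Cauchy data of $e$, which on the support of $\psi$ are those of $b$. They therefore converge to their value at $\lambda=0$, which comes from the term $-2\gamma\pa_U\pa_V$. With $\cL_\lambda=P_\lambda^*+2w^\lambda\pa_U^2$, we obtain
\[
 2\gamma(0)\int_{V=0}b\,\psi_{UU}\,dU\,dz+o(1)=-\int\bigl(d^2\psi_{UU}+d\,\cL_\lambda\psi\bigr)\le\frac14\int\frac{|\cL_\lambda\psi|^2}{\psi_{UU}}.
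\]
The outer terms do not contain the unknown solution. By dominated convergence, as $\lambda\to0$,
\begin{equation}\label{EqTest}
 8\gamma(0)\int_{V=0}b\,\psi_{UU}\,dU\,dz\le\int_{V\ge0}\frac{|\cL_0\psi|^2}{\psi_{UU}}.
\end{equation}

In what follows, constants are independent of $R$, $N$ and $\delta$. The left hand side of \eqref{EqTest} is at least $C^{-1}\delta^2$. For $\delta<e^{-N}$, the second formula in \eqref{EqLinear} applies on the domain of integration, and
\begin{align*}
 \cL_0\psi&=-2\Bigl(\pa_V+\frac{\ell'}\ell U\pa_U+\frac\rho{2\gamma}\Bigr)(\gamma\psi_U)+k^{AB}\pa_{z^A}\pa_{z^B}\psi\\
 &=\frac{32}{n\delta}\Bigl(1-\frac U{\delta\ell}\Bigr)_+^3\eta^3\eta'\zeta^4+k^{AB}\pa_{z^A}\pa_{z^B}\psi.
\end{align*}
It follows that $|\cL_0\psi|^2/\psi_{UU}\le C(\ell\eta'^2+\ell^3R^{-4})$. At fixed $V$, the domain has volume $C\ell R^2\delta^2$. On the support of $\eta'$, an interval of length $R^{-4}$, we have $\ell|\eta'|\le C$. So the right hand side of \eqref{EqTest} is at most $CR^{-2}\delta^2$. For large $R$ this is a contradiction. Hence \eqref{EqBlow} has no smooth solution with our data when $\lambda$ is small.

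Finally, let $(u_0,u_1)$ be such data, and let $u_2$ be the value of $\pa_t^2u(0)$ prescribed by \eqref{EqBlow}. For small data, $u_2$ is smooth and $\|(u_1,u_2)\|_{2,X}\lesssim\|(u_0,u_1)\|_{3,X}$. Suppose $w$ were a smooth solution of $\Box_{g_0}w+\pa_t^2(w^2)=0$ on $[0,T]\times X$ with data $(u_1,u_2)$. For $u=u_0+\int_0^tw$, the left hand side of \eqref{EqBlow} would then be independent of $t$ and zero at $t=0$. So $u$ would solve \eqref{EqBlow}, which is impossible.\qed

\begin{thebibliography}{99}

\bibitem{AIT} A.~Ai, M.~Ifrim and D.~Tataru, \emph{The time-like minimal surface equation in Minkowski space: low regularity solutions}, Invent. Math. 235 (2024).

\bibitem{Dy11} S.~Dyatlov, \emph{Quasi-normal modes and exponential energy decay for the Kerr-de Sitter black hole}, Comm. Math. Phys. 306 (2011).

\bibitem{Dy15} S.~Dyatlov, \emph{Asymptotics of linear waves and resonances with applications to black holes}, Comm. Math. Phys. 335 (2015).

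\bibitem{Dy16} S.~Dyatlov, \emph{Spectral gaps for normally hyperbolic trapping}, Ann. Inst. Fourier 66 (2016).

\bibitem{Fang} A.~J.~Fang, \emph{Nonlinear stability of the slowly-rotating Kerr-de Sitter family}, arXiv:2112.07183.

\bibitem{H26} P.~Hintz, \emph{Mode stability for the Klein-Gordon equation on subextremal Kerr-de Sitter spacetimes}, arXiv:2608.25868.

\bibitem{HPV} P.~Hintz, O.~Petersen and A.~Vasy, \emph{Conditional non-linear stability of Kerr-de Sitter spacetimes in the full subextremal range}, arXiv:2508.06620.

\bibitem{HV16} P.~Hintz and A.~Vasy, \emph{Global analysis of quasilinear wave equations on asymptotically Kerr-de Sitter spaces}, Int. Math. Res. Not. (2016); arXiv:1404.1348.

\bibitem{HV18} P.~Hintz and A.~Vasy, \emph{The global non-linear stability of the Kerr-de Sitter family of black holes}, Acta Math. 220 (2018).

\bibitem{HPS} M.~Hirsch, C.~Pugh and M.~Shub, \emph{Invariant manifolds}, Lecture Notes in Math. 583, Springer, 1977.

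\bibitem{HK} G.~Holzegel and C.~Kauffman, \emph{A note on the wave equation on black hole spacetimes with small non-decaying first order terms}, arXiv:2005.13644.

\bibitem{John} F.~John, \emph{Blow-up for quasi-linear wave equations in three space dimensions}, Comm. Pure Appl. Math. 34 (1981).

\bibitem{KL} G.~Keller and C.~Liverani, \emph{Stability of the spectrum for transfer operators}, Ann. Scuola Norm. Sup. Pisa 28 (1999).

\bibitem{L98} H.~Lindblad, \emph{Counterexamples to local existence for quasilinear wave equations}, Math. Res. Lett. 5 (1998).

\bibitem{M21} G.~Mavrogiannis, \emph{Quasilinear wave equations on Schwarzschild-de Sitter}, arXiv:2111.09495.

\bibitem{M25} G.~Mavrogiannis, \emph{Relatively non-degenerate integrated decay estimates on subextremal Kerr de Sitter}, arXiv:2503.22090.

\bibitem{Met} G.~M\'etivier, \emph{Para-differential calculus and applications to the Cauchy problem for nonlinear systems}, Edizioni della Normale, Pisa, 2008.

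\bibitem{MP} E.~Mitidieri and S.~I.~Pohozaev, \emph{A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities}, Proc. Steklov Inst. Math. 234 (2001).

\bibitem{Pen} R.~Penrose, \emph{Any space-time has a plane wave as a limit}, in: Differential geometry and relativity, Reidel, 1976.

\bibitem{PV} O.~Petersen and A.~Vasy, \emph{Wave equations in the Kerr-de Sitter spacetime: the full subextremal range}, J. Eur. Math. Soc. 27 (2025); arXiv:2112.01355.

\bibitem{Sch} S.~J.~Schreiber, \emph{On growth rates of subadditive functions for semiflows}, J. Differential Equations 148 (1998).

\bibitem{ST} H.~F.~Smith and D.~Tataru, \emph{Sharp local well-posedness results for the nonlinear wave equation}, Ann. of Math. 162 (2005), 291--366.

\bibitem{V13} A.~Vasy, \emph{Microlocal analysis of asymptotically hyperbolic and Kerr-de Sitter spaces (with an appendix by S.~Dyatlov)}, Invent. Math. 194 (2013).

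\bibitem{WZ} J.~Wunsch and M.~Zworski, \emph{Resolvent estimates for normally hyperbolic trapped sets}, Ann. Henri Poincar\'e 12 (2011).

\end{thebibliography}

\end{document}
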